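\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KQ}{K_{\mathbb{Q}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Comm}{\mathrm{Comm}}
\newcommand{\AComm}{\mathrm{AComm}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ix}[2]{\langle #1:#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\begin{document}

\title{Abelian quotients for commensurators of lattices in right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec has defined a homomorphism $d$ on commensurators by counting
composition factors, and has shown that its kernel is simple for the abstract
commensurator of a free group. We show that the kernel is not even virtually
simple for the commensurator of the standard lattice in any thick, irreducible,
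semi-regular, locally finite right-angled building of rank at least three. Our
tool is a family of new homomorphisms obtained by averaging over residues, and
we compute their joint image. For biregular trees, the buildings of rank two,
we determine the image of $d$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the normal subgroups of the commensurator $C$ of a graph
product $\Gamma$ of finite groups, taken in the group $G$ of type preserving
automorphisms of the associated right-angled building. Our main result exhibits
a large, explicit abelian quotient of $C$. When the building is thick,
irreducible and of rank at least two, $G$ is a simple locally compact group
\cite{Cap1} and $\Gamma$ is a cocompact lattice whose commensurator is dense
\cite{BK}, \cite{Hag}, \cite{KT}. (See Section 2 for the definitions.) In this
respect $\Gamma$ resembles an arithmetic lattice, and $C$ resembles its group of
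rational points.

The analogy led Lubotzky, Mozes and Zimmer \cite{LMZ} to ask whether $C$ is
simple when the building is a regular tree. Caprace \cite{Cap2} proved that the
commensurator of a cocompact lattice of a regular tree has a smallest
non-trivial normal subgroup, and that this subgroup is simple. Le Boudec
\cite{LB} recently answered the question in the negative. Developing an idea of
Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BELRVW}, he defined
a homomorphism $d$ which compares the composition factors attached to the domain
and to the range of a commensuration. For the groups considered here, $d$ takes
its values in a free abelian group $K$ of infinite rank, and for regular trees
he showed that its image has infinite rank.

For the abstract commensurator of a non-abelian free group $F$ of finite rank,
$d$ is the only obstruction to simplicity. Namely, its kernel is the subgroup
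$\AComm(F)$ generated by the automorphisms of the finite-index subgroups of $F$
\cite{LB}, and this group is simple \cite{BELRVW}. The question of Lubotzky,
Mozes and Zimmer therefore has a natural corrected form: {\it is the kernel of
$d$ on $C$ simple, at least virtually?} We answer this for all of the above
buildings of rank at least three. In rank two, which includes the full
automorphism group of a regular tree, we compute the image of $d$, but we do not
decide whether its kernel is simple.

Our starting point is that an element of $C$ commensurates not only $\Gamma$,
but also the stabilizers in $\Gamma$ of the residues of the building. We may
thus count composition factors on each residue separately. The count is a
periodic function of the residue, and its mean over the residues of a given type
$J$ is an element $d_J(g)$ of $\KQ=\Q\otimes K$. Let $S$ denote the set of all
types.

\head{Theorem 3.4} {\it For every $J\subset S$, the map $d_J:C\to\KQ$ is a
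homomorphism. It vanishes on every element which normalizes a subgroup of $G$
commensurable with $\Gamma$, and $d_S=d$.}

To find the values of these homomorphisms we begin with trees. There an element
of $C$ is a periodic recoloring \cite{LMZ}, and the elementary recolorings are
the Kempe switches studied by Lazarovich and Levit \cite{LL}. Switches along
cycles of length four are enough to give the following sharpening of Le Boudec's
theorem.

\head{Theorem 4.3} {\it If the building is a biregular tree with both degrees at
least three, then $d(C)=K$.}

We then extend commensurations from a residue to the whole building, in such a
way that they act fully on only a prescribed fraction of the residues of that
type. Let $\J$ be the set of irreducible subsets $J\subset S$ with
$2\le |J|<|S|$.

\head{Theorem 5.5} {\it If $S$ is irreducible and $|S|\ge2$, then the
homomorphism
$$
\big(d,(d_J)_{J\in\J}\big):\ C\longrightarrow K\oplus\bigoplus_{J\in\J}\KQ
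$$
is surjective.}

The set $\J$ is non-empty as soon as the rank is at least three, and we obtain

\head{Theorem 6.1} {\it If $S$ is irreducible and $|S|\ge3$, then every
finite-index subgroup of the kernel of $d$ on $C$ surjects onto a rational
vector space of infinite dimension. In particular, this kernel is not virtually
simple.}

The theorem applies to all cocompact lattices of certain trees whose full
automorphism group is simple (Corollary 6.2). We also deduce that the equality
$\ker d=\AComm$, valid for free groups, fails for the hyperbolic groups acting
on Bourdon's buildings (Corollary 6.3).

\section{Preliminaries}

Fix a finite set $S$ of {\it types}, in which some pairs of distinct elements
are declared to {\it commute}. For each $s\in S$, fix a finite group $P_s$ of
order $q_s$. {\it We assume throughout that $q_s\ge3$.} The {\it graph product}
$\Gamma$ is the quotient of the free product of the groups $P_s$ by the
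relations $[P_s,P_t]=1$ for all commuting pairs $s,t$. For $J\subset S$, the
subgroup $\Gamma_J$ generated by the $P_s$ with $s\in J$ is the graph product on
$J$, and killing the remaining factors defines a retraction
$\Gamma\to\Gamma_J$. We call $J$ {\it irreducible} if the graph on $J$ whose
edges are the non-commuting pairs is connected.

\head{Definition 2.1} The {\it chambers} of the {\it right-angled building} of
$\Gamma$ are the elements of $\Gamma$. Its {\it residues of type $J$} are the
cosets $\gamma\Gamma_J$, its {\it $s$-panels} are the cosets $\gamma P_s$, and
its {\it rank} is $|S|$. We denote by $G$ the group of permutations of the
chambers which map $s$-panels onto $s$-panels for each $s\in S$.

An element of $G$ maps each residue onto a residue of the same type. We regard
$\Gamma$ as a subgroup of $G$ by left multiplication. The stabilizer in $\Gamma$
of a residue $R=\gamma\Gamma_J$ is $\Gamma_R=\gamma\Gamma_J\gamma^{-1}$, and it
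acts simply transitively on $R$. Every thick, semi-regular, locally finite
right-angled building arises in this way \cite{HP}.

\head{Theorem 2.2} \cite{Cap1} {\it If $S$ is irreducible and $|S|\ge2$, then
$G$ is a simple group.}

\head{Definition 2.3} Two subgroups of a group are {\it commensurable} if their
intersection has finite index in both. The {\it commensurator} $C$ consists of
all $g\in G$ such that $g\Gamma g^{-1}$ is commensurable with $\Gamma$. We write
$C_J$ for the group defined in the same way from the building of $\Gamma_J$.

We next recall the construction of \cite{LB} in a form suited to our purposes.
Let $\mathcal A$ be the free abelian group on the isomorphism classes of finite
simple groups. For a finite group $F$, let $[F]\in\mathcal A$ be the sum of its
composition factors. There is a homomorphism
$\pi:\mathcal A\to\Q_{>0}^{\times}$ with $\pi([F])=|F|$, and we put
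$$
K=\ker\pi,\qquad \KQ=\Q\otimes K.
$$
Since $\pi$ is injective on the span of the groups of prime order, $K$ is freely
generated by the elements $[F]-[\Z/|F|\Z]$, where $F$ runs over the non-abelian
finite simple groups.

If $B$ has finite index in a group $A$, then choose a finite-index normal
subgroup $N$ of $A$ contained in $B$ and put
$$
\ix{A}{B}=[A/N]-[B/N]\in\mathcal A.
$$
By the Jordan--H\"older theorem, this does not depend on $N$. It follows at once
that $\pi\ix AB$ is the index of $B$ in $A$, that
$\ix{A}{B'}=\ix AB+\ix{B}{B'}$ for $B'$ of finite index in $B$, and that
\begin{equation}\label{pull}
\ix{H}{\theta^{-1}(B)}=\ix{\theta(H)}{\theta(H)\cap B}
\end{equation}
for every homomorphism $\theta:H\to A$.

For commensurable subgroups $A,A'$ of a group, put
$$
\delta(A,A')=\ix AB-\ix{A'}{B},
$$
where $B$ is any common subgroup of finite index. This is independent of $B$, it
is unchanged when $A$ and $A'$ are conjugated by the same element, and
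\begin{equation}\label{chasles}
\delta(A,A'')=\delta(A,A')+\delta(A',A'').
\end{equation}

\head{Definition 2.4} \cite{LB} The {\it composition factor homomorphism} is
given by $d(g)=\delta(\Gamma,g\Gamma g^{-1})$.

Thus $d(g)=\ix{\Gamma}{B}-\ix{\Gamma}{A}$ if $g$ conjugates a finite-index
subgroup $A$ of $\Gamma$ onto a finite-index subgroup $B$ of $\Gamma$. This
formula defines $d$ on the whole {\it abstract commensurator} $\Comm(\Gamma)$,
the group of isomorphisms between finite-index subgroups of $\Gamma$ taken up to
restriction. By (\ref{chasles}), $d$ does not change if $\Gamma$ is replaced by
a commensurable group.

\section{The residue homomorphisms}

Let $g\in C$ and let $R$ be a residue. The groups $\Gamma_{gR}$ and
$g\Gamma_Rg^{-1}$ are the stabilizers of $gR$ in the commensurable groups
$\Gamma$ and $g\Gamma g^{-1}$, so they are commensurable.

\head{Definition 3.1} The {\it local count} of $g$ on $R$ is
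$d(g,R)=\delta(\Gamma_{gR},\,g\Gamma_Rg^{-1})$.

If $A$ and $B=gAg^{-1}$ are finite-index subgroups of $\Gamma$, then $g$
conjugates $A\cap\Gamma_R$ onto $B\cap\Gamma_{gR}$, and hence
\begin{equation}\label{local}
d(g,R)=\ix{\Gamma_{gR}}{B\cap\Gamma_{gR}}-\ix{\Gamma_R}{A\cap\Gamma_R}.
\end{equation}

Call a function $f$ from the set of chambers to a rational vector space
{\it periodic} if it is invariant under some finite-index subgroup $\Delta$ of
$\Gamma$. Its {\it mean} $m(f)$ is its average over the finite set
$\Delta\backslash\Gamma$, which does not depend on the choice of $\Delta$.

\head{Lemma 3.2} {\it Let $g,h\in C$, let $R$ be a residue and let
$J\subset S$.

\noindent a) We have $d(g,R)\in K$ and $d(gh,R)=d(g,hR)+d(h,R)$.

\noindent b) The function $\gamma\mapsto d(g,\gamma\Gamma_J)$ is periodic.

\noindent c) If $f$ is periodic, then so is $f\circ g$, and
$m(f\circ g)=m(f)$.}

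\head{Proof} The groups $\Gamma_{gR}$ and $g\Gamma_Rg^{-1}$ both act simply
transitively on $gR$. A common subgroup therefore has the same index in both,
namely its number of orbits on $gR$, and so $d(g,R)\in K$. By (\ref{chasles}),
$$
d(gh,R)=\delta(\Gamma_{ghR},\,g\Gamma_{hR}g^{-1})
+\delta(g\Gamma_{hR}g^{-1},\,gh\Gamma_Rh^{-1}g^{-1})=d(g,hR)+d(h,R),
$$
which proves a).

All local counts of an element of $\Gamma$ vanish. If
$a\in\Gamma\cap g^{-1}\Gamma g$ and $b=gag^{-1}$, then a) gives
$d(g,aR)=d(ga,R)=d(bg,R)=d(g,R)$, which proves b).

For c), choose a finite-index subgroup $\Delta$ of $\Gamma\cap g\Gamma g^{-1}$
which leaves $f$ invariant. Then $\Delta'=g^{-1}\Delta g$ has finite index in
$\Gamma$ and leaves $f\circ g$ invariant, and $g$ induces a bijection
$\Delta'\backslash\Gamma\to\Delta\backslash\Gamma$. $\Box$

\head{Definition 3.3} For $g\in C$ and $J\subset S$, let $d_J(g)\in\KQ$ be the
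mean of the function $\gamma\mapsto d(g,\gamma\Gamma_J)$.

\head{Theorem 3.4} {\it For every $J\subset S$, the map $d_J:C\to\KQ$ is a
homomorphism. It vanishes on every element which normalizes a subgroup of $G$
commensurable with $\Gamma$, and $d_S=d$.}

\head{Proof} Since $h(\gamma\Gamma_J)=h(\gamma)\Gamma_J$, Lemma 3.2 a) gives
$$
d(gh,\gamma\Gamma_J)=d(g,h(\gamma)\Gamma_J)+d(h,\gamma\Gamma_J).
$$
Taking means and using Lemma 3.2 c), we find $d_J(gh)=d_J(g)+d_J(h)$.

Suppose that $g$ normalizes a subgroup $\Lambda$ commensurable with $\Gamma$.
Let $\Lambda_R$ be the stabilizer of $R$ in $\Lambda$, and put
$b(R)=\delta(\Gamma_R,\Lambda_R)$. This function is invariant under
$\Gamma\cap\Lambda$. Since $g\Lambda_Rg^{-1}=\Lambda_{gR}$, equation
(\ref{chasles}) gives $d(g,R)=b(gR)-b(R)$, and the mean vanishes by Lemma 3.2
c). Finally, the only residue of type $S$ is the whole building, so $d_S=d$.
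$\Box$

If $|J|\le1$, then $\Gamma_{gR}$ and $g\Gamma_Rg^{-1}$ are isomorphic finite
groups for each residue $R$ of type $J$, and hence $d_J=0$. For $I\subset J$, we
shall also write $d_I$ for the homomorphism on $C_J$ defined using the building
of $\Gamma_J$.

\section{Biregular trees}

In this section $S=\{s,t\}$ and $\Gamma=P_s*P_t$. The panels and the chambers
are the vertices and the edges of a tree $T$ with degrees $q_s$ and $q_t$, and
$G$ is its group of type preserving automorphisms. By a {\it graph} we mean a
finite connected bipartite graph, possibly with multiple edges, whose vertices
of type $s$ have degree $q_s$ and whose vertices of type $t$ have degree $q_t$.
Coverings are required to preserve types.

Every graph $Y$ is of the form $\Delta\backslash T$, where $\Delta$ is a
finite-index subgroup of $\Gamma$ acting freely on $T$. Indeed, choose a simply
transitive right action of $P_s$ on the edges at each vertex of type $s$, and
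likewise for $t$. This defines a transitive action of $\Gamma$ on the edges of
$Y$, and we take for $\Delta$ the stabilizer of an edge.

For a covering of graphs $p:Z\to Y$, put $\mu(p)=[M]-[M_0]$, where $M$ is the
monodromy group of $p$ and $M_0$ is the stabilizer in $M$ of a point of the
fiber.

\head{Lemma 4.1} {\it If $p_1,p_2:Z\to Y$ are two coverings between the same
graphs, then $\mu(p_2)-\mu(p_1)\in d(C)$.}

\head{Proof} Write $Y=\Delta\backslash T$, and lift the projection $T\to Y$
through $p_i$ to a covering $r_i:T\to Z$. The deck group $\Delta_i$ of $r_i$ is
a finite-index subgroup of $\Delta$, and $\ix{\Delta}{\Delta_i}=\mu(p_i)$. By
uniqueness of the universal cover, there is $g\in G$ with $r_2\circ g=r_1$. Then
$g\Delta_1g^{-1}=\Delta_2$, so $g\in C$ and
$$
d(g)=\ix{\Gamma}{\Delta_2}-\ix{\Gamma}{\Delta_1}
=\ix{\Delta}{\Delta_2}-\ix{\Delta}{\Delta_1}.\qquad\Box
$$

\head{Lemma 4.2} {\it For each $k\ge1$, there is a graph $Y$ with $k$ disjoint
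pairs of parallel edges $\{e_i,e_i'\}$ which remains connected when these $2k$
edges are removed.}

\head{Proof} Start with the complete bipartite graph on vertices
$u_1,\dots,u_{q_t}$ of type $s$ and $v_1,\dots,v_{q_s}$ of type $t$. Delete the
edges $u_1v_2$ and $u_2v_1$, and double the edges $u_1v_1$ and $u_2v_2$. The
degrees are unchanged, and the edges incident on $u_3$ or $v_3$ form a spanning
tree. Label one of the two edges $u_2v_2$ by $1\in\Z/k\Z$, label all other edges
by $0$, and let $Y$ be the corresponding cyclic cover of degree $k$. The two
edges $u_1v_1$ lift to $k$ disjoint pairs of parallel edges. The $k$ lifts of
the spanning tree avoid these pairs, and they are joined cyclically by the lifts
of the edge labeled $1$. $\Box$

\head{Theorem 4.3} {\it If the building is a biregular tree with both degrees at
least three, then $d(C)=K$.}

\head{Proof} We have $d(C)\subset K$ by Lemma 3.2. Let $F$ be a group of finite
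order $n$ generated by involutions $b_1,\dots,b_k$, regarded as a subgroup of
$\Sym(F)$ by left multiplication. Let $Y$ be as in Lemma 4.2.

An assignment of a permutation $\sigma_e\in\Sym(F)$ to each edge $e$ of $Y$
defines a covering of $Y$ with fiber $F$: if $e$ joins the vertex $u$ of type
$s$ to the vertex $v$, then its lifts join $(u,x)$ to $(v,\sigma_e(x))$, for
$x\in F$. We take $\sigma_e=1$ outside the $k$ pairs. Since $Y$ has a spanning
tree avoiding the pairs, the monodromy group is generated by the permutations
$\sigma_{e_i}$ and $\sigma_{e_i'}$.

Let $\tau_i$ be the transposition which exchanges the elements $1$ and $b_i$ of
$F$. It is one of the cycles of the permutation $b_i$. Define coverings $p_1$
and $p_2$ by
$$
(\sigma_{e_i},\sigma_{e_i'})=(1,b_i)\qquad\hbox{and}\qquad
(\sigma_{e_i},\sigma_{e_i'})=(\tau_i,\tau_ib_i),
$$
respectively. For every $x\in F$ we have
$\{x,b_ix\}=\{\tau_i(x),\tau_i(b_ix)\}$. The two coverings therefore have the
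same total space $Z$. They differ by switching the labels $e_i$ and $e_i'$ along
one cycle of length four, for each $i$.

The monodromy group of $p_1$ is $F$ acting simply transitively, so $Z$ is
connected and $\mu(p_1)=[F]$. The monodromy group of $p_2$ contains $F$ and each
$\tau_i$. It thus contains the transposition of $x$ and $xb_i$ for all $x$ and
$i$. These pairs are the edges of a connected Cayley graph of $F$, so the
monodromy group is $\Sym(F)$. By Lemma 4.1,
\begin{equation}\label{sym}
[\Sym(n)]-[\Sym(n-1)]-[F]\in d(C).
\end{equation}

Now let $F$ be a non-abelian finite simple group. Its order $n$ is even
\cite{FT}, so $F$ is generated by its involutions. The dihedral group of order
$n$ is also generated by involutions, and it has the same composition factors as
$\Z/n\Z$. Subtracting the instances of (\ref{sym}) for these two groups, we find
$[F]-[\Z/n\Z]\in d(C)$. Such elements generate $K$. $\Box$

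\section{Abelian quotients of $C$}

We return to an arbitrary set $S$. An element of $C_J$ extends to the building
of $\Gamma$ by acting on the letters of types in $J$ and ignoring all other
letters. We need a version of this extension in which a finite $\Gamma$-set
decides which letters are acted upon.

\head{Definition 5.1} Let $J\subset S$. A {\it $J$-marked set} is a finite set
$Y$ with a transitive right action of $\Gamma$, together with a non-empty subset
$E_s\subset Y$ for each $s\in J$, such that $P_s$ fixes $E_s$ pointwise and
$E_s$ is invariant under $P_t$ for every $t\in S$ commuting with $s$. We say
that $s$ is {\it active} at $y$ if $s\in J$ and $y\in E_s$. For $I\subset S$ and
$y\in Y$, put
$$
I(y)=\{s\in I\cap J:\ \hbox{the orbit } y\Gamma_I \hbox{ meets } E_s\}.
$$

\head{Proposition 5.2} {\it Given a $J$-marked set $Y$ and $h\in C_J$, there is
$\hat h\in C$ such that, for all $I\subset S$,
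$$
d_I(\hat h)=\frac1{|Y|}\sum_{y\in Y}d_{I(y)}(h).
$$}

\head{Proof} Multiplying $h$ by an element of $\Gamma_J$ does not change the
right-hand side, so we assume that $h(1)=1$. Fix $y_0\in Y$. There are five
steps.

\head{An action of $\Gamma$.} For $(y,x,z)\in Y\times\Gamma_J\times\Gamma$ and
$p\in P_s$, define
$$
(y,x,z)\cdot p=
\begin{cases}
(y,\ xp,\ z\,h(x)^{-1}h(xp))&\hbox{if $s$ is active at $y$},\\
(yp,\ x,\ zp)&\hbox{otherwise}.
\end{cases}
$$
In both cases the first coordinate becomes $yp$, and the last is multiplied on
the right by an element $p^*$ of $P_s$. For fixed $(y,x)$, the map
$p\mapsto p^*$ is a permutation of $P_s$, because $h$ maps $s$-panels onto
$s$-panels.

Whether $s$ is active at $y$ is unchanged when $y$ is moved by $P_s$, or by
$P_t$ with $t$ commuting with $s$. Thus the formula defines an action of each
$P_s$. Let $s$ and $t$ commute, and let $p\in P_s$ and $p'\in P_t$. Applying $p$
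and $p'$ in either order gives
$$
(ypp',x,zpp'),\qquad (yp',xp,z\,h(x)^{-1}h(xp)\,p')\qquad\hbox{or}\qquad
(y,xpp',z\,h(x)^{-1}h(xpp')),
$$
according as neither type, only $s$, or both types are active at $y$. The case
where only $t$ is active is symmetric. We therefore have a right action of
$\Gamma$.

On the first two coordinates, the action does not involve $h$ and commutes with
left multiplication of $x$ by $\Gamma_J$. It thus has the form
$$
(y,x)\cdot\gamma=(y\gamma,\ x\,\theta(y,\gamma)),\qquad\hbox{where}\quad
\theta(y,\gamma\gamma')=\theta(y,\gamma)\,\theta(y\gamma,\gamma').
$$

\head{The image of $\theta$.} Let $I\subset S$ and $y\in Y$, and let
$H=\Stab_{\Gamma_I}(y)$. Then $\theta_y=\theta(y,\cdot)$ is a homomorphism
$H\to\Gamma_J$, and we claim that
\begin{equation}\label{image}
\theta_y(H)=\Gamma_{I(y)}.
\end{equation}
For a word $\eta$ in letters of types in $I$, the element $\theta(y,\eta)$ is
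the product of those letters which are active when they are read. Their types
lie in $I(y)$, which gives one inclusion. Conversely, let $s\in I(y)$ and choose
$\eta\in\Gamma_I$ with $y\eta\in E_s$. Active letters do not move the point of
$Y$, so we may delete them from $\eta$ and assume that $\theta(y,\eta)=1$. For
$p\in P_s$, we then have $\eta p\eta^{-1}\in H$ and
$\theta_y(\eta p\eta^{-1})=p$, which proves (\ref{image}).

Since $S(y)=J$ for all $y$, it follows in particular that $\Gamma$ acts
transitively on $Y\times\Gamma_J$.

\head{The automorphism $\hat h$.} Define $\hat h:\Gamma\to\Gamma$ by writing
$$
(y_0,1,1)\cdot\gamma=(y(\gamma),x(\gamma),\hat h(\gamma)).
$$
Then $\hat h(1)=1$ and $\hat h(\gamma p)=\hat h(\gamma)p^*$, where $p^*$ is
computed at $(y(\gamma),x(\gamma))$. Hence $\hat h$ maps $s$-panels onto
$s$-panels. If $s$ is active at $y$, then $(y,h(x))\cdot p^*=(y,h(xp))$, and
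otherwise $(y,h(x))\cdot p^*=(yp,h(x))$. Induction on the length of $\gamma$
therefore gives
\begin{equation}\label{track}
(y_0,1)\cdot\hat h(\gamma)=(y(\gamma),h(x(\gamma))).
\end{equation}
The permutation $p\mapsto p^*$ defined by $h^{-1}$ at $(y,h(x))$ is inverse to
the one defined by $h$ at $(y,x)$. By (\ref{track}) and a second induction, the
maps constructed from $h$ and from $h^{-1}$ are inverse to each other. Thus
$\hat h\in G$.

\head{$\hat h$ commensurates $\Gamma$.} Put $A=\Gamma_J\cap h^{-1}\Gamma_Jh$
and $B=hAh^{-1}$. For $a\in A$, the automorphism $hah^{-1}$ is left
multiplication by $h(a)$, since $h(1)=1$. Hence $h(a)\in B$ and
$h(ax)=h(a)h(x)$ for all $x\in\Gamma_J$. It follows that the permutation
$p\mapsto p^*$ depends only on $y$ and on the coset $Ax$.

Let $\hat A$ and $\hat B$ be the stabilizers in $\Gamma$ of the points
$(y_0,A)$ and $(y_0,B)$ of the finite sets $Y\times(A\backslash\Gamma_J)$ and
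$Y\times(B\backslash\Gamma_J)$. For $\alpha\in\hat A$, the preceding remark
gives $\hat h(\alpha\gamma)=\hat h(\alpha)\hat h(\gamma)$ for all
$\gamma\in\Gamma$. This says that $\hat h\alpha\hat h^{-1}$ is left
multiplication by $\hat h(\alpha)$, and $\hat h(\alpha)\in\hat B$ by
(\ref{track}). The same argument applies to $h^{-1}$, so
$\hat h\hat A\hat h^{-1}=\hat B$ and $\hat h\in C$.

\head{The local counts of $\hat h$.} Fix a residue $\gamma\Gamma_I$, put
$y=y(\gamma)$ and $x=x(\gamma)$, and let $H=\Stab_{\Gamma_I}(y)$. The group
$\gamma^{-1}\hat A\gamma$ is the stabilizer of $(y,Ax)$. By (\ref{track}), the
group $\hat h(\gamma)^{-1}\hat B\hat h(\gamma)$ is the stabilizer of
$(y,Bh(x))$. Their intersections with $\Gamma_I$ are the subgroups
$\theta_y^{-1}(x^{-1}Ax)$ and $\theta_y^{-1}(h(x)^{-1}Bh(x))$ of $H$. We insert
these in (\ref{local}), cancel the common term $\ix{\Gamma_I}{H}$, and apply
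(\ref{pull}) and (\ref{image}). With $L=I(y)$, this gives
\begin{align*}
d(\hat h,\gamma\Gamma_I)
&=\ix{H}{\theta_y^{-1}(h(x)^{-1}Bh(x))}-\ix{H}{\theta_y^{-1}(x^{-1}Ax)}\\
&=\ix{\Gamma_L}{\Gamma_L\cap h(x)^{-1}Bh(x)}
-\ix{\Gamma_L}{\Gamma_L\cap x^{-1}Ax}\\
&=d(h,x\Gamma_L),
\end{align*}
where the last equality is (\ref{local}) in the building of $\Gamma_J$.

By transitivity, $\gamma\mapsto(y(\gamma),Ax(\gamma))$ induces a bijection
$\hat A\backslash\Gamma\to Y\times(A\backslash\Gamma_J)$. Averaging first over
$A\backslash\Gamma_J$ and then over $Y$ gives the stated formula. $\Box$

The marked sets that we use come from a single non-commuting pair of types.

\head{Lemma 5.3} {\it Let $u,v$ be distinct types, and let $\mathcal N$ be the
set of cardinalities of the finite transitive $(P_u*P_v)$-sets on which $P_v$
has a fixed point. Then the pairs $(1/n,1)$, for $n\in\mathcal N$, generate the
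group $\Q\oplus\Z$.}

\head{Proof} We first show that $\mathcal N$ contains a multiple of any given
integer $k\ge1$. The kernel of the retraction $P_u*P_v\to P_u$ is the free
product of the groups $aP_va^{-1}$, for $a\in P_u$. Killing the factor $P_v$
maps this kernel onto a free product of $q_u-1\ge2$ copies of $P_v$. The latter
group has a non-trivial free subgroup of finite index, and hence a subgroup of
finite index divisible by $k$. The preimage of this subgroup contains $P_v$, and
its set of cosets in $P_u*P_v$ is as required.

Since $1\in\mathcal N$, it is now enough to show that the subgroup $D$ of $\Q$
generated by the numbers $1-1/n=(n-1)/n$, for $n\in\mathcal N$, equals $\Q$. It
contains a positive integer $c$. Given $k$, choose $n\in\mathcal N$ divisible by
$kc$. Then $n-1$ and $cn$ are coprime, and $D$ contains both $(n-1)/n$ and
$cn/n$. Thus $D$ contains $1/n$, and therefore $1/k$. $\Box$

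Call an element $h\in C_J$ {\it pure} if $d_I(h)=0$ for every proper subset $I$
of $J$.

\head{Proposition 5.4} {\it Let $J\subset S$ be irreducible with $|J|\ge2$.

\noindent a) For every $\kappa\in K$, there is a pure $h\in C_J$ with
$d_J(h)=\kappa$.

\noindent b) Suppose that $u\in S-J$ and that $J^+=J\cup\{u\}$ is irreducible.
For every $r\in\KQ$ and $\kappa\in K$, there is $g\in C_{J^+}$ such that
$d_J(g)=r$, $d_{J^+}(g)=\kappa$, and $d_I(g)=0$ for all other $I\subset J^+$.}

\head{Proof} We first show that a) for $J$ implies b) for $J$, working in the
building of $\Gamma_{J^+}$. Choose $v\in J$ which does not commute with $u$, so
that $\Gamma_{\{u,v\}}=P_u*P_v$. Let $Y$ be a transitive $(P_u*P_v)$-set of
cardinality $n$ with a point $y_1$ fixed by $P_v$. Let $\Gamma_{J^+}$ act on $Y$
through its retraction onto $\Gamma_{\{u,v\}}$, and put
$$
E_v=\{y_1\},\qquad E_s=Y\quad\hbox{for } s\in J-\{v\}.
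$$
All types other than $u$ and $v$ act trivially, and this includes every type
commuting with $v$. Hence $Y$ is a $J$-marked set.

Apply Proposition 5.2 to a pure $h\in C_J$ with $d_J(h)=\kappa$. Only the points
with $I(y)=J$ contribute to $d_I(\hat h)$. If $I$ does not contain $J$, then
there are no such points. If $I=J$, then $y_1$ is the only one, because
$\{y_1\}$ is an orbit of $\Gamma_J$. If $I=J^+$, then all points contribute.
Thus
$$
d_J(\hat h)=\kappa/n,\qquad d_{J^+}(\hat h)=\kappa,
$$
and all other $d_I(\hat h)$ vanish. The pairs $(r,\kappa)$ for which b) holds
form a subgroup of $\KQ\oplus K$. It contains $(\kappa/n,\kappa)$ for all
$\kappa\in K$ and $n\in\mathcal N$, so it is the whole group by Lemma 5.3.

We now prove a) by induction on $|J|$. If $|J|=2$, then every element of $C_J$
is pure, and a) is Theorem 4.3. If $|J|\ge3$, then let $u$ be a leaf of a
spanning tree of the graph of non-commuting pairs in $J$. The set $J-\{u\}$ is
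irreducible, so a), and hence b), hold for it. Taking $r=0$ in b) gives a) for
$J$. $\Box$

\head{Theorem 5.5} {\it If $S$ is irreducible and $|S|\ge2$, then the
homomorphism
$$
\big(d,(d_J)_{J\in\J}\big):\ C\longrightarrow K\oplus\bigoplus_{J\in\J}\KQ
$$
is surjective.}

\head{Proof} Let $J\in\J$ and $r\in\KQ$. Since $S$ is irreducible, there is
$u\in S-J$ such that $J^+=J\cup\{u\}$ is irreducible. Take $g\in C_{J^+}$ as in
Proposition 5.4 b), with $\kappa=0$. Applying Proposition 5.2 to $g$ and to the
$J^+$-marked set with a single point, we obtain $\hat g\in C$ with
$d_I(\hat g)=d_{I\cap J^+}(g)$ for all $I\subset S$. Thus $d_J(\hat g)=r$, and
$d_I(\hat g)=0$ unless $I\supset J$.

Multiplying by such elements, we may prescribe the coordinates $d_J$, for
$J\in\J$, one after another in order of increasing $|J|$, without disturbing
those already prescribed. We finally adjust the coordinate $d=d_S$ by a pure
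element of $C$, which Proposition 5.4 a) provides. $\Box$

\section{The kernel of $d$}

\head{Theorem 6.1} {\it If $S$ is irreducible and $|S|\ge3$, then every
finite-index subgroup of the kernel of $d$ on $C$ surjects onto a rational
vector space of infinite dimension. In particular, this kernel is not virtually
simple.}

\head{Proof} Any non-commuting pair $J$ belongs to $\J$. By Theorem 5.5, $d_J$
maps $\ker d$ onto $\KQ$. This group is divisible, so it has no proper subgroup
of finite index, and $d_J$ remains surjective on every finite-index subgroup of
$\ker d$. $\Box$

Our first application is to tree lattices.

\head{Corollary 6.2} {\it There is a locally finite tree $T$ such that $\Aut(T)$
is simple and has cocompact lattices, and such that for every cocompact lattice
$\Lambda$ the kernel of $d$ on the commensurator of $\Lambda$ in $\Aut(T)$ is
not virtually simple.}

\head{Proof} Let $\Gamma$ be the free product of three groups of orders $4$, $5$
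and $6$. Let $T$ be the Bass--Serre tree whose vertices are the chambers and the
panels, each chamber being joined to the three panels containing it. The four
kinds of vertices have the distinct degrees $3,4,5,6$. Hence $\Aut(T)=G$, which
is simple by Theorem 2.2, and Theorem 6.1 applies to the cocompact lattice
$\Gamma$. Any two cocompact lattices in the automorphism group of a locally
finite tree are commensurable after a conjugation \cite{BK}, and commensurable
lattices have the same commensurator and the same homomorphism $d$. $\Box$

For the second application, let $S=\Z/p\Z$ with $p\ge5$, let the commuting pairs
be the consecutive ones, and let all $q_s$ equal $q\ge3$. The building is
realized by Bourdon's two-complex $I_{p,q}$, whose chambers are right-angled
hyperbolic $p$-gons, and $\Gamma$ is a hyperbolic group. By Bourdon's rigidity
theorem \cite{Bou}, $\Comm(\Gamma)$ coincides with the commensurator of $\Gamma$
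in the full automorphism group of $I_{p,q}$ (see also the introduction of
\cite{LR}). Let $\AComm(\Gamma)$ be the subgroup of $\Comm(\Gamma)$ generated by
the automorphisms of the finite-index subgroups of $\Gamma$. It lies in the
kernel of $d$.

\head{Corollary 6.3} {\it For these groups, $\AComm(\Gamma)$ has infinite index
in the kernel of $d$ on $\Comm(\Gamma)$.}

\head{Proof} On each chamber, an automorphism $g$ of $I_{p,q}$ permutes the
types of the sides by a symmetry $\sigma$ of the $p$-cycle. Adjacent chambers
share a side and its two endpoints, so $\sigma$ is the same for all chambers.
Thus $g$ maps residues of type $J$ onto residues of type $\sigma(J)$.

The definitions of Section 3 and the proof of Lemma 3.2 apply unchanged to
$\Comm(\Gamma)$. Since each $\sigma$ permutes $\J$, the proof of Theorem 3.4,
summed over $J\in\J$, shows that $\sum_{J\in\J}d_J$ is a homomorphism
$\Comm(\Gamma)\to\KQ$ which vanishes on $\AComm(\Gamma)$. The set $S$ is
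irreducible because $p\ge5$. By Theorem 5.5, this homomorphism maps
$C\cap\ker d$ onto $\KQ$. $\Box$

In rank two, every proper residue is finite, and our construction gives nothing
beyond $d$. We do not know the answer to the following question in any rank. For
a regular tree, it is what remains of the problem of Lubotzky, Mozes and Zimmer.

\head{Question} Is the kernel of the homomorphism of Theorem 5.5 virtually
simple?

\end{document}
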